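# Let the counters idle: a short proof that "most of" leads to undecidability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bednarczyk and Michaliszyn proved that linear temporal logic with only "eventually" and "exactly half of the past positions" has an undecidable satisfiability problem. Their proof forces models into a rigid shape and then simulates part of the missing "next" operator. We show that neither step is needed. Our proof consists of one formula, one induction and a three-row table. The same formula handles the most-frequent-letter operator, which previously required a reworked reduction. The results for past majority, model checking and two-variable logic with a majority quantifier follow in a few lines each.

## 1. Introduction

### The theorem

A *word* is a finite nonempty sequence $w=w_0w_1\cdots w_{|w|-1}$ of sets of *letters*, drawn from a countably infinite supply. Formulas are built from letters using Boolean connectives and the operators below. A letter $p$ holds at position $i$ if $p\in w_i$. Write $\#\varphi(i)$ for the number of positions strictly before $i$ at which $\varphi$ holds. At position $i$:

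- $\mathbf F\varphi$ holds if $\varphi$ holds at some position $i'\ge i$;
- $\mathbf{Half}\,\varphi$ holds if $\#\varphi(i)=i/2$;
- $\mathbf{PM}\,\varphi$ (past majority) holds if $\#\varphi(i)\ge i/2$;
- $\mathbf{MFL}\,p$ (most frequent letter) holds if $\#p(i)\ge\#r(i)$ for every letter $r$.

We abbreviate $\neg\mathbf F\neg\varphi$ to $\mathbf G\varphi$. A *model* of a formula is a word in which it holds at position $0$. The logic $\mathrm{LTL}_{\mathbf F,\mathbf O}$ has only the operators $\mathbf F$ and $\mathbf O$.

**Theorem 1.** *Satisfiability of $\mathrm{LTL}_{\mathbf F,\mathbf{Half}}$ is undecidable. This holds already for formulas $\mathbf G\alpha\wedge\mathbf F\beta$, where $\alpha$ and $\beta$ are Boolean combinations of letters and of formulas $\mathbf{Half}\,p$ with $p$ a letter.*

### Previous work

The first sentence of Theorem 1 is the main theorem of Bednarczyk and Michaliszyn [1, Theorem 4.5]. They also prove undecidability for $\mathbf{PM}$, for $\mathbf{MFL}$, for the corresponding model-checking problems, and for two-variable first-order logic with a majority quantifier. I know of no later simplification of their proof.

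Related undecidability results use primitives that are unavailable here. The proof for frequency LTL by Bollig, Decker and Leucker [2] uses "next" and "until". Yang et al. [3] reduce Hilbert's tenth problem to emptiness for the counting logic C-RASP, and Jiang et al. [4] simulate counter machines in its chain-of-thought extension. In C-RASP, comparing two counts is built in. Here, obtaining such a comparison is the difficulty.

### What is new

The contribution is the proof, which also gives the restricted form of formula in Theorem 1.

We store a counter as a difference $\#a-\#b$. A position can leave this counter unchanged in two ways: by carrying both letters, or by carrying neither. Such *idle* positions can therefore bring $\#a$ to exactly half without affecting the counter. Once that is done, $\mathbf{Half}\,b$ is a zero test.

The point is that **the formula need not control the idle positions.** Every test includes the conjunct $\mathbf{Half}\,a$. A bad choice of idle positions can then disable a test, but cannot make it give a wrong answer. This removes the need for the alternation, copying and end-of-word constructions of [1].

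From [1] we keep the source problem, the use of differences of counts, and the use of two positions per step in the intended model. Deducing equal counts from "exactly half" constraints also appears in [2]. Storing the control state in counters is folklore. The only result we use without proof is the following.

**Minsky's theorem** [5, Chapter 14]. A *two-counter machine* has a finite set $Q$ of states, including $q_0$ and $q_h$, and two counters with values in $\mathbb N$. Each step changes the state and adds $-1$, $0$ or $1$ to each counter, never decrementing a zero counter. The step is determined by the current state and by which counters are zero. The machine *halts* if its run from $(q_0,0,0)$ visits $q_h$. *It is undecidable whether a given machine halts.*

We let the machine loop in $q_h$, so that a next step is always defined.

## 2. Proof of Theorem 1

### The machine in vector notation

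Fix a machine. Name its states by distinct vectors in $\{0,1\}^m$, with $q_0$ the zero vector. A configuration is then a vector $c\in\mathbb N^d$, where $d=m+2$. Its coordinatewise sign $\operatorname{sgn}c$ lies in $S=Q\times\{0,1\}^2$, and records the state and which counters are zero. Hence the run is

$$c_0=0,\qquad c_{k+1}=c_k+\delta(\operatorname{sgn}c_k)$$

for a table $\delta\colon S\to\{-1,0,1\}^d$ read off from the machine. The machine halts if and only if some $\operatorname{sgn}c_k$ lies in $S_h=\{q_h\}\times\{0,1\}^2$.

### The formula

Take letters $a_j,b_j$ for $1\le j\le d$. In any word, define the *value* at position $i$ by

$$\operatorname{val}(i)=\bigl(\#a_j(i)-\#b_j(i)\bigr)_{1\le j\le d}.$$

For $v\in\{-1,0,1\}^d$ and $s\in S$, put

$$\mathsf{add}_v=\bigwedge_{j:\,v_j=1}(a_j\wedge\neg b_j)\ \wedge\bigwedge_{j:\,v_j=0}(a_j\leftrightarrow b_j)\ \wedge\bigwedge_{j:\,v_j=-1}(\neg a_j\wedge b_j),$$

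$$\mathsf{test}_s=\bigwedge_{j}\mathbf{Half}\,a_j\ \wedge\bigwedge_{j:\,s_j=0}\mathbf{Half}\,b_j\ \wedge\bigwedge_{j:\,s_j=1}\neg\mathbf{Half}\,b_j .$$

If $\mathsf{add}_v$ holds at $i$, then $\operatorname{val}(i+1)=\operatorname{val}(i)+v$. Wherever $\mathbf{Half}\,a_j$ holds, $\mathbf{Half}\,b_j$ is equivalent to $\#a_j=\#b_j$. So, whenever $\operatorname{val}(i)\in\mathbb N^d$,

$$\mathsf{test}_s\text{ holds at }i\iff \#a_j(i)=i/2\text{ for all }j,\ \text{ and }\ s=\operatorname{sgn}\operatorname{val}(i).\tag{$*$}$$

The reduction outputs

$$\Phi=\mathbf G\Bigl(\mathsf{add}_0\vee\bigvee_{s\in S}\bigl(\mathsf{test}_s\wedge\mathsf{add}_{\delta(s)}\bigr)\Bigr)\ \wedge\ \mathbf F\bigvee_{s\in S_h}\mathsf{test}_s .$$

This formula has the required form and is computable from the machine.

### If $\Phi$ has a model, the machine halts

We show by induction that the value at every position of the model is a configuration of the run. First, $\operatorname{val}(0)=0=c_0$. Suppose $\operatorname{val}(i)=c_k$. If $\mathsf{add}_0$ holds at $i$, then $\operatorname{val}(i+1)=c_k$. Otherwise some $\mathsf{test}_s\wedge\mathsf{add}_{\delta(s)}$ holds at $i$. Then $s=\operatorname{sgn}c_k$ by $(*)$, so $\operatorname{val}(i+1)=c_{k+1}$.

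Some position satisfies $\mathsf{test}_s$ with $s\in S_h$. Its value is some $c_k$, and $\operatorname{sgn}c_k=s$ by $(*)$. So the machine halts.

### If the machine halts, $\Phi$ has a model

Suppose $\operatorname{sgn}c_n\in S_h$. Define a word $W$ of length $2n+2$, using only the letters $a_j,b_j$, by applying this table for every $0\le k\le n$ and every $j$:

| coordinate $j$ of $\delta(\operatorname{sgn}c_k)$ | put at position $2k$ | put at position $2k+1$ |
|:---:|:---:|:---:|
| $+1$ | $a_j$ | nothing |
| $0$ | nothing | $a_j,\ b_j$ |
| $-1$ | $b_j$ | $a_j,\ b_j$ |

Position $2k$ satisfies $\mathsf{add}_{\delta(\operatorname{sgn}c_k)}$ and position $2k+1$ satisfies $\mathsf{add}_0$. Hence $\operatorname{val}(2k)=c_k$. Each row contains $a_j$ exactly once, so $\#a_j(2k)=k$. By $(*)$, position $2k$ satisfies $\mathsf{test}_{\operatorname{sgn}c_k}$.

Thus the formula under $\mathbf G$ holds at every position, and the formula under $\mathbf F$ holds at position $2n$. So $W$ is a model of $\Phi$. ∎

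## 3. The remaining undecidability results of [1]

The proof used only two facts about the tests.

- **(T1)** In any word, if $\operatorname{val}(i)\in\mathbb N^d$ and $\mathsf{test}_s$ holds at $i$, then $s=\operatorname{sgn}\operatorname{val}(i)$.
- **(T2)** In $W$, position $2k$ satisfies $\mathsf{test}_{\operatorname{sgn}c_k}$.

We may therefore replace $\mathbf{Half}$ by anything that preserves these two facts.

**Corollary 2.** *Satisfiability is undecidable for $\mathrm{LTL}_{\mathbf F,\mathbf{PM}}$ and for $\mathrm{LTL}_{\mathbf F,\mathbf{MFL}}$.*

*Proof.* For the first logic, $\mathbf{Half}\,p$ is equivalent to $\mathbf{PM}\,p\wedge\mathbf{PM}\,\neg p$, as noted in [1].

For the second, replace $\mathbf{Half}$ by $\mathbf{MFL}$ throughout $\Phi$. If $a_j$ is a most frequent letter, then $b_j$ is one exactly when $\#a_j=\#b_j$, whatever other letters occur. This gives (T1).

Before position $2k$ of $W$, each $a_j$ occurs $k$ times, each $b_j$ occurs $k-(c_k)_j\le k$ times, and no other letter occurs. So $\mathbf{MFL}\,p$ and $\mathbf{Half}\,p$ agree at that position, which gives (T2). ∎

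In [1], *model checking* asks whether some finite trace of a given Kripke structure is a model of a given formula. A Kripke structure is a finite directed graph whose vertices are labelled by sets of letters. A trace is the sequence of labels along a path from a designated initial vertex.

**Corollary 3.** *Model checking is undecidable for all three logics.*

*Proof.* As in [1], take one vertex for each subset of $\{a_1,b_1,\dots,a_d,b_d\}$, labelled by that subset. Make all vertices initial and include all edges and loops. If the machine halts, then $W$ is a trace satisfying the relevant version of $\Phi$. Otherwise that formula has no model. ∎

The logic $\mathrm{FO}^2_{\mathsf M}[<]$ is first-order logic on words with two variables $x,y$, a unary predicate for each letter, equality, the order $<$, and a majority quantifier. The formula $\mathsf My.\psi$ says that at least half of *all* positions $y$ satisfy $\psi$.

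**Corollary 4.** *Satisfiability of $\mathrm{FO}^2_{\mathsf M}[<]$ is undecidable.*

*Proof.* In $\Phi$, read $\mathbf G$ as $\forall x$ and $\mathbf F$ as $\exists x$. In each $\mathsf{add}_v$, read a letter $p$ as $p(x)$. Replace $\mathbf{Half}\,p$ by $(\mathsf My.\psi_p)\wedge(\mathsf My.\neg\psi_p)$, where

$$\psi_p=\bigl(y<x\wedge p(y)\bigr)\vee\bigl(\neg(y<x)\wedge a_1(y)\bigr).$$

At $x=i$ in a word $w$, the replacement says that $\#p(i)=h(i)$, where

$$h(i)=|w|/2-|\{i'\ge i: a_1\in w_{i'}\}|.$$

Since $h(i)$ does not depend on $p$, (T1) holds. In $W$ we have $h(2k)=(n+1)-(n+1-k)=k$. So the replacement agrees with $\mathbf{Half}\,p$ at position $2k$, and (T2) holds. ∎

## 4. Comparison with the original proof

The proof in [1] determines the layout of every model and then decodes a run from it. Ours uses only the invariant that every value is a reachable configuration. A layout is needed for just one word, $W$, which we are free to choose. The table shows what becomes of each stage of the original argument.

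| Stage in [1] | Here |
|---|---|
| Force "white" and "shadow" positions to alternate (§3) | Not needed |
| Copy each letter to the next position, with an inductive proof of correctness (§3) | Not needed |
| Detect the last two positions and copy there separately (§3) | Not needed |
| Build equality tests from complemented copies (§3) | $\mathbf{Half}\,a\wedge\mathbf{Half}\,b$ |
| Prove state propagation and counter consistency separately (§4.1) | One induction |
| Rework the reduction for $\mathbf{MFL}$, using an exercise, five lemmas and three corollaries (§§4.3–4.4) | The same formula and the same word |
| Define alternation again in first-order logic and translate inductively (§6) | One substitution |

## References

Section and theorem numbers for [1] refer to the arXiv version.

1. B. Bednarczyk and J. Michaliszyn. "Most of" leads to undecidability: Failure of adding frequencies to LTL. *FoSSaCS 2021*. arXiv:2007.01233.
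2. B. Bollig, N. Decker and M. Leucker. Frequency linear-time temporal logic. *TASE 2012*, 85–92. Corrected proof in: Erratum to "Frequency Linear-time Temporal Logic", arXiv:2010.00296.
3. A. Yang, P. Bergsträßer, G. Zetzsche, D. Chiang and A. W. Lin. Length generalization bounds for transformers. arXiv:2603.02238, 2026.
4. H. Jiang, M. Hahn, G. Zetzsche and A. W. Lin. Softmax transformers are Turing-complete. arXiv:2511.20038, 2025.
5. M. L. Minsky. *Computation: Finite and Infinite Machines*. Prentice-Hall, 1967.
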